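\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\lo}{\underline{\ell}}
\newcommand{\hi}{\overline{\ell}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Stefan problem with surface tension]{Stefan problem with surface tension: global well-posedness of physical solutions under radial symmetry}
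\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the radially symmetric two-phase Stefan problem with the Gibbs-Thomson law has exactly one global physical solution, in every dimension $d\ge1$ and for every bounded, integrable and continuous initial temperature. The solution depends continuously on the data. This settles the uniqueness conjecture of Nadtochiy and Shkolnikov, removes their restriction $d\ge3$, and extends the theory to hypercooled data. The initial temperature may oscillate arbitrarily around the critical value at the interface. We also show that uniqueness can fail when the initial temperature is discontinuous there.
\end{abstract}

\maketitle

\section{Introduction}

The Stefan problem describes melting and freezing by a heat equation with a free boundary. Surface tension enters through the Gibbs-Thomson law, which lowers the equilibrium temperature on the interface in proportion to its mean curvature. When the solid is a ball of radius $\Lambda_t$ in $\RR^d$ and the temperature $-u$ is radial, the problem reads
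\begin{eqnarray}
&& \partial_t u=\cL u:=\frac12\partial_{xx}u+\frac{d-1}{2x}\,\partial_xu,\quad x\ne\Lambda_t, \label{heat}\\
&& u(t,\Lambda_t)=H(\Lambda_t):=\gamma/\Lambda_t, \\
&& \Lambda_t'=\frac12\partial_xu(t,\Lambda_t+)-\frac12\partial_xu(t,\Lambda_t-). \label{stefan}
\end{eqnarray}
Classical solutions can blow up in finite time, as shown by \textsc{Meirmanov} \cite{Mei}, and the global weak solutions of \textsc{Luckhaus} \cite{Luc} are not unique. \textsc{Nadtochiy} and \textsc{Shkolnikov} \cite{NS} proposed an intermediate notion of solution, in which the radius may jump. We begin by recalling it.

\medskip

Let $\nu(\dd x)=x^{d-1}\,\dd x$ on $\RR_+=[0,\infty)$ and $V(x)=x^d/d$, and fix initial data $(\Lambda_{0-},u(0-,\cdot))$. A \textit{front} is a right-continuous function $\Lambda\ge0$ with left limits, equal to $\Lambda_{0-}$ at negative times, which vanishes from the time $\zeta:=\inf\{t\ge0:\Lambda_{t-}\wedge\Lambda_t=0\}$ on. Its completed graph $\Gamma$ is the set of $(t,x)$ with $t\ge0$ and $x$ between $\Lambda_{t-}$ and $\Lambda_t$. With $R$ a $d$-dimensional Bessel process started from $x$ under $\PP^x$, and $\tau:=\inf\{s\in[0,t]:(t-s,R_s)\in\Gamma\}$, set
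\begin{equation}\label{defu}
u(t,x)=\E^x\big[\bone_{\{\tau\le t\}}H(R_\tau)+\bone_{\{\tau>t\}}u(0-,R_t)\big].
\end{equation}
(The time $\tau$ agrees almost surely with the one used in \cite{NS}.) The front is a \textit{probabilistic solution} of \eqref{heat}--\eqref{stefan} if
\begin{equation}\label{growth}
V(\Lambda_{0-})-V(\Lambda_t)=Q_t:=\int u(t,\cdot)\,\dd\nu-\int u(0-,\cdot)\,\dd\nu,\quad t\in[0,\zeta).
\end{equation}
The jumps are selected by means of
\begin{align*}
J^-_t&:=\inf\bigg\{y\in(0,\Lambda_{t-}]:\int_{\Lambda_{t-}-y}^{\Lambda_{t-}}u(t-,\cdot)\,\dd\nu>\int_{\Lambda_{t-}-y}^{\Lambda_{t-}}(H-1)\,\dd\nu\bigg\}\wedge\Lambda_{t-},\\
J^+_t&:=\inf\bigg\{y>0:\int_{\Lambda_{t-}}^{\Lambda_{t-}+y}u(t-,\cdot)\,\dd\nu<\int_{\Lambda_{t-}}^{\Lambda_{t-}+y}(H+1)\,\dd\nu\bigg\}.
\end{align*}
We call a probabilistic solution \textit{admissible} if
\begin{equation}\label{adm}
(\Lambda_{t-}-\Lambda_t)^+\le J^-_t\quad\text{and}\quad(\Lambda_t-\Lambda_{t-})^+\le J^+_t\quad\text{for all }t\ge0\text{ with }\Lambda_{t-}>0,
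\end{equation}
and \textit{physical} if both inequalities are equalities for all such $t$.

\medskip

The main theorem of \cite{NS} gives an admissible solution for continuous, exponentially decaying data with $0\le u(0-,\cdot)<1$, and a physical one if also $d\ge3$. Its authors conjecture that physical solutions are unique and that the restriction on $d$ can be relaxed (\cite[Remark 1.3(g),(h)]{NS}). The closest result on uniqueness is due to \textsc{Guo}, \textsc{Nadtochiy} and \textsc{Shkolnikov} \cite{GNS}. They treat $d=3$ and a variant of the problem in which the solid has a cold core. They assume that $H-u(0-,\cdot)$ is non-negative (so that the ball only melts), vanishes at least linearly on the liquid side of the interface, and changes monotonicity finitely often in the solid.

\medskip

The difficulty is already visible for flat interfaces. For one phase, uniqueness was proved by \textsc{Delarue}, \textsc{Nadtochiy} and \textsc{Shkolnikov} \cite{DNS} under a finite number of monotonicity changes, and extended in \cite{MS}, \cite{Mun}, \cite{BH}. The criterion of \textsc{Blore} and \textsc{Hambly} \cite{BH} requires that the jumps of the minimal solution do not accumulate at time zero. For two phases there is no comparison principle to produce a minimal solution, and \textsc{Baker} and \textsc{Shkolnikov} \cite{BS} prove existence and leave uniqueness open.

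\medskip

Our only hypothesis on the data is the following.

\begin{ass}\label{ass}
$\Lambda_{0-}>0$, and $u(0-,\cdot)$ is bounded, is $\nu$-integrable, has one-sided limits at every point, and is continuous at $\Lambda_{0-}$.
\end{ass}

\begin{theorem}\label{thm}
Let $d\ge1$ and $\gamma>0$, and let Assumption \ref{ass} hold.
\begin{enumerate}[(a)]
\item There exists exactly one admissible solution $\Lambda$.
\item This solution is physical.
\item Suppose that uniformly bounded data satisfying Assumption \ref{ass} converge to $(\Lambda_{0-},u(0-,\cdot))$ in $\RR\times L^1(\nu)$. Then their solutions converge to $\Lambda$ in the Skorokhod M1 topology of $D([-1,\infty),\RR_+)$.
\end{enumerate}
\end{theorem}

The continuity at $\Lambda_{0-}$ cannot be dropped.

\begin{proposition}\label{nonuniq}
For any $d\ge1$ and $\gamma,\Lambda_{0-}>0$, there is a bounded and compactly supported $u(0-,\cdot)$, continuous except for a jump at $\Lambda_{0-}$, with two distinct physical solutions.
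\end{proposition}

\begin{remark}
We add three comments on Theorem \ref{thm}.
\begin{enumerate}[(a)]
\item Assumption \ref{ass} is weaker than that of \cite{NS}, so both conjectures above hold. The uniqueness proof is local in time. It therefore identifies every limit point of the Euler scheme of \cite{NS} with $\Lambda$, on the time interval considered there.
\item Neither the sign nor the size of $u(0-,\cdot)$ is restricted. In particular, the hypercooled regime, where the radius can also jump upwards, is included.
\item The hardest case is $|H(\Lambda_{0-})-u(0-,\Lambda_{0-})|=1$. We assume nothing on how this critical value is approached, and we do not need to exclude an accumulation of jumps.
\end{enumerate}
\end{remark}

The paper is organized as follows. Section \ref{se:prelim} shows that the temperature always has one-sided limits at the interface, which reduces uniqueness to a short list of local problems. Section \ref{se:ex} constructs admissible solutions. Section \ref{se:sub} solves the subcritical local problems and Section \ref{se:crit} the critical one. There, we measure the distance between two solutions by the heat potential of the region between their fronts. A Kato-type inequality, in which admissible jumps have a favorable sign, bounds this potential by the difference of the heat contents behind the fronts. That difference is in turn bounded by a small multiple of the potential, because little heat reaches a fast front from behind. Section \ref{se:end} assembles the proofs.

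\section{Preliminary results}\label{se:prelim}

We work on a bounded time interval on which the fronts considered, not necessarily solutions, take values in some $[r_1,r_2]\subset(0,\infty)$. Constants $C,c\in(0,\infty)$ may change from line to line. We realize $R$ as $|z+W|$ for a Brownian motion $W$ in $\RR^d$, and put $W^*_t=\sup_{s\le t}|W_s|$. A comparison with a Brownian motion with drift shows that the hitting time $\sigma_a$ of a level $a\in[r_1,r_2]$ satisfies
\begin{equation}\label{level}
\PP^x(\sigma_a>h)\le C|x-a|/\sqrt h,\quad h\le1.
\end{equation}

Choose $\widetilde H\in C_c^\infty((0,\infty))$ equal to $H$ near $[r_1,r_2]$. Adapting the change of variables in \cite{GNS}, let $w=\widetilde H-u$ and $f=-\cL\widetilde H$. It\^o's formula and the Markov property give, for $s<t$ (where $s=0-$ is allowed),
\begin{equation}\label{FK}
w(t,x)=\E^x\bigg[\bone_{\{\tau>t-s\}}w(s,R_{t-s})+\int_0^{\tau\wedge(t-s)}f(R_r)\,\dd r\bigg].
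\end{equation}
We refer to $r\mapsto(t-r,R_r)$ as the backward path from $(t,x)$, and also use \eqref{FK} with this path stopped earlier. The function $w$ is bounded and solves $\partial_tw=\cL w+f$ off $\Gamma$. For $t>0$, the limit $w(t-,\cdot)$ thus exists and is smooth away from $\Lambda_{t-}$. Moreover, $w(t,\cdot)$ vanishes between $\Lambda_{t-}$ and $\Lambda_t$ and equals $w(t-,\cdot)$ elsewhere.

Since $\nu$ is reversible for $R$, \eqref{FK} has a forward reading. Release Bessel particles at time $s$ with signed intensity $w(s,\cdot)\,\nu$, release further ones at rate $f\nu$, and remove each particle when it meets $\Gamma$. Then $w(t,\cdot)\,\nu$ is the intensity of the survivors. Write $\Gamma_{s,t}$ for the completed graph of $\Lambda|_{[s,t]}$, $I_{s,t}$ for its spatial projection, and $P_{s,t}(x)$ for the probability that a particle released at $(s,x)$ meets $\Gamma_{s,t}$. As $\int f\,\dd\nu=0$,
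\begin{align}
Q_t-Q_s&=\int\E^x\big[\bone_{\{\tau<t-s\}}\big(H(R_\tau)-u(s,R_{t-s})\big)\big]\,\nu(\dd x)\label{Qu}\\
&=\int w(s,\cdot)P_{s,t}\,\dd\nu+\int_s^t\!\!\int fP_{r,t}\,\dd\nu\,\dd r.\label{Qw}
\end{align}
We have $|P_{s,t}(x)-\bone_{I_{s,t}}(x)|\le\PP(W^*_{t-s}\ge\operatorname{dist}(x,\partial I_{s,t}))$, and so
\begin{equation}\label{MB}
\bigg|Q_t-Q_s-\int_{I_{s,t}}w(s,\cdot)\,\dd\nu\bigg|\le C\sqrt{t-s}.
\end{equation}
Hence $Q$ is right-continuous, and $Q_t-Q_{t-}$ is the $\nu$-integral of $w(t-,\cdot)$ over the interval jumped at time $t$.

\medskip

The first lemma controls the dependence on the front.

\begin{lemma}\label{le:saus}
Let $S$ be the set of $z\in\RR^d$ for which $r\mapsto(r,|z+W_{r-s}|)$ meets $\Gamma_{s,t}$, and define $S'$, $S^n$ in the same way for fronts $\Lambda'$, $\Lambda^n$. Then
\[
|S\triangle S'|\le C(1+W^*_{t-s})^d\sup_{[s,t]}|\Lambda-\Lambda'|.
\]
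If $\Gamma^n_{s,t}\to\Gamma_{s,t}$ in the Hausdorff distance, then $\E|S\triangle S^n|\to0$.
\end{lemma}

\noindent\textbf{Proof.} Let $\underline m(z)$ and $\overline m(z)$ be the minimum and the maximum of $|z+W_{r-s}|-x$ over $(r,x)\in\Gamma_{s,t}$. As $\Gamma_{s,t}$ is connected, $S=\{\underline m\le0\le\overline m\}$. These two functions change by at most $\sup|\Lambda-\Lambda'|$ in the first situation, and converge uniformly in the second. So it suffices to bound the volumes of $\{|\overline m|\le\delta\}$ and $\{|\underline m|\le\delta\}$ by $C(1+W^*_{t-s})^d\delta$ for $\delta\le r_1/2$. The first set is an inner shell of width $2\delta$ of the bounded convex set $\{\overline m\le\delta\}$. The second consists of the points at a distance in $[r_1-\delta,r_1+\delta]$ from a compact set, namely the union of the balls with centers $-W_{r-s}$ and radii $x-r_1$. It remains to apply Kneser's inequality \cite{Kne}: the $r$-neighborhoods $A_r$ of a compact set $A\subset\RR^d$ satisfy $|A_{\lambda r}|\le\lambda^d|A_r|$ for $\lambda\ge1$. \qed

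\medskip

Next, the temperature decays quickly behind a fast front. Fix $K=K(d)\ge2$ with $\PP(W_1^*\ge K-1)\le K^{-3}$.

\begin{lemma}\label{le:fast}
Fix $(t,x_0)$ and one of the two phases. Let $\omega(r)$ be the supremum of $|w|$ over the part of $[t-r^2,t)\times[x_0-r,x_0+r]$ in this phase. Suppose that, for all $r\in(r',r'']$, where $r''\le\sqrt t$, the phase at time $t-r^2$ does not meet $(x_0-Kr,x_0+Kr)$. Then
\[
\omega(r)\le C\big((r/r'')^3\omega(r'')+r^2\big),\quad r\in(r',r''].
\]
\end{lemma}

\noindent\textbf{Proof.} A backward path from the cylinder of size $r$ survives down to time $t-r^2$ only if it leaves $(x_0-Kr,x_0+Kr)$. Thus $\omega(r)\le K^{-3}\omega(Kr)+Cr^2$ whenever $r'<r\le r''/K$, and we iterate. \qed

\medskip

We say that a function $g$ has \textit{property} (P) at $x_0$ if $g(x_0-)$ and $g(x_0+)$ exist, and either they are equal or $g(x)=O(|x-x_0|^2)$ on one side of $x_0$. The next lemma is a two-phase relative of the classification of free boundary points in \cite{Mun}.

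\begin{lemma}\label{le:lim}
For any front and $t>0$, $w(t-,\cdot)$ has property {\rm(P)} at $\Lambda_{t-}$, and $w(t,\cdot)$ has it at $\Lambda_t$, whenever the respective radius is positive. Under Assumption \ref{ass} the same holds for $t=0$.
\end{lemma}

\noindent\textbf{Proof.} After a jump, $w(t,\cdot)$ vanishes on one side of $\Lambda_t$ and has a limit on the other. So only $w(t-,\cdot)$ with $t>0$ needs an argument. Let $x_0=\Lambda_{t-}$, and consider the upper limit of $|w(s,x)|$ as $s\uparrow t$, $x\to x_0$ within each phase. If both vanish, we are done. Otherwise, suppose that the one in the solid is $a>0$, and is attained along a sequence on which $w\to a$. The other cases are symmetric.

Applying \eqref{FK} along this sequence we get
\[
a\le\E^{x_0}\big[w^+(t-h,R_h)\bone_{\{R_h<\Lambda_{t-h}\}}\big]+Ch.
\]
By the definition of $a$, the random variable in the expectation must tend to $a$ in probability as $h\downarrow0$. This has two consequences. First, $(\Lambda_{t-h}-x_0)/\sqrt h\to\infty$, so that $w(t-,x_0+y)=O(y^2)$ as $y\downarrow0$ by Lemma \ref{le:fast}. Second, $w(t-h,x_0+\sqrt h\,\cdot)\to a$ locally in measure. Now use \eqref{FK} at $(t-,x_0-y)$ over the time $h=\eta y^2$, with $\eta$ fixed. The path survives if $W^*_h<y$, and the law of $(R_h-x_0)/\sqrt h$ tends to a Gaussian in total variation. Hence $\limsup_{y\downarrow0}|w(t-,x_0-y)-a|\le C\PP(W^*_\eta\ge1)$, and we let $\eta\downarrow0$. \qed

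\section{Relaxation scheme: relative compactness and limit points}\label{se:ex}

We construct solutions by delaying the feedback, a device used for one-phase problems in \cite{HPRRS}. The use of the M1 topology follows \cite{DIRT} and \cite{NS}. In this section, $u(0-,\cdot)$ only needs to be bounded and integrable.

\begin{definition}
For $\eps>0$, the relaxation scheme is the continuous front $\Lambda^\eps$ for which $v:=V(\Lambda^\eps)$ solves, as long as it is positive,
\begin{equation}\label{scheme}
\eps v'_t=q_t-v_t,\qquad q_t:=V(\Lambda_{0-})-Q_t,\qquad v_0=V(\Lambda_{0-}),
\end{equation}
with $Q$ computed from $\Lambda^\eps$.
\end{definition}

\begin{proposition}\label{prop:ex}
Consider uniformly bounded data converging to $(\Lambda_{0-},u(0-,\cdot))$ in $(0,\infty)\times L^1(\nu)$, and the corresponding schemes $\Lambda^n$ with parameters $\eps_n\to0$. Then $(\Lambda^n)$ is relatively compact in $D([-1,\infty),\RR_+)$ with the M1 topology, and every limit point is an admissible solution.
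\end{proposition}

\noindent\textbf{Proof. Step 1: the scheme is well defined.} By \eqref{Qw} and Lemma \ref{le:saus}, $Q$ is a locally Lipschitz function of the past of the front in the uniform norm. So Picard iteration solves \eqref{scheme} while $v$ stays in a compact subset of $(0,\infty)$. Since $H>0$, \eqref{defu} gives $Q_t\ge-\|u(0-,\cdot)\|_{L^1(\nu)}$. Hence $v$ is bounded above, uniformly in $n$.

Pick $a>0$ below all initial radii, with $H(a)$ above all the functions $u(0-,\cdot)$. If the scheme reaches $a/2$, then at some earlier time it is at its running minimum, is below $a$, and has $v'<0$. From then on, and while $v'<0$, we have $u(t,\cdot)\le H(\Lambda^n_t)$, so that $q$ is non-increasing by \eqref{Qu}. As $\dd(q-v)=\dd q-\eps_n^{-1}(q-v)\,\dd t$, the difference $q-v$ stays negative. Thus the scheme decreases until it reaches $0$, if it ever does, and we extend it by $0$.

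\smallskip

\noindent\textbf{Step 2: compactness.} Suppose that $0\le s<r<t$ and $v_r\le v_s\wedge v_t-\eta$ with $\eta>0$. We may take $r$ to be a minimum point of $v$ on $[s,t]$, so $q_r=v_r$. At the first time $t'>r$ with $v_{t'}=v_r+\eta$ we have $q_{t'}\ge v_{t'}$. Since $I_{s,t'}=I_{s,r}$, \eqref{MB} yields
\[
\eta\le q_{t'}-q_r\le C\sqrt{t-s}.
\]
The same argument applies if $v_r\ge v_s\vee v_t+\eta$. In both cases the scheme stays above $a/2$ on $[0,t']$ by Step 1, so $C$ is uniform in $n$ on bounded time intervals. Thus the distance from $v_r$ to the segment between $v_s$ and $v_t$ tends to $0$ with $t-s$, uniformly in $n$. Together with boundedness, this is the M1 compactness criterion (see \cite[Theorem 12.12.2]{Whi}).

\smallskip

\noindent\textbf{Step 3: the growth condition.} Let $\Lambda^n\to\Lambda$. By Step 1, $\Lambda$ vanishes after $\zeta$. Between continuity points of $\Lambda$ the completed graphs converge in the Hausdorff distance. Hence the forward reading of \eqref{FK} and Lemma \ref{le:saus} give $w^n(t,\cdot)\to w(t,\cdot)$ in $L^1(\nu)$ at every continuity point $t\in(0,\zeta)$. Since $\int_0^t(q^n-v^n)\,\dd s=\eps_n(v^n_t-v^n_0)\to0$, \eqref{growth} holds almost everywhere, and then everywhere by right-continuity. In particular, $q^n_t-v^n_t\to0$ at these continuity points.

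\smallskip

\noindent\textbf{Step 4: the jumps.} Let $0<y<\Lambda_{t-}-\Lambda_t$. Take a continuity point $s<t$ close to $t$, and let $t_n$ be the first time after $s$ at which $\Lambda^n=\Lambda_{t-}-y$. Then $t_n\to t$ and $q^n_{t_n}\le v^n_{t_n}$. By \eqref{MB},
\[
v^n_s-v^n_{t_n}\le q^n_s-q^n_{t_n}+o(1)\le\int_{I^n_{s,t_n}}w^n(s,\cdot)\,\dd\nu+C\sqrt{t_n-s}+o(1).
\]
The intervals $I^n_{s,t_n}$ tend to $[\Lambda_{t-}-y,\sup_{[s,t)}\Lambda]$. Letting $n\to\infty$ and then $s\uparrow t$ we find $\int_{\Lambda_{t-}-y}^{\Lambda_{t-}}(w(t-,\cdot)-1)\,\dd\nu\ge0$. If $t=0$, we get the same by taking $s=0$ and using the convergence of the data. So $\Lambda_{t-}-\Lambda_t\le J^-_t$. Upward jumps are treated symmetrically. \qed

\section{Local uniqueness at a subcritical interface}\label{se:sub}

In this section and the next we restart admissible solutions at a time before $\zeta$, after the jump at that time, and call this time $0$. Thus $\Lambda_0=x_0>0$, and $g:=w(0,\cdot)$ has property (P) at $x_0$. We write $c_s=g(x_0-)$ and $c_l=g(x_0+)$ for the limits in the solid and in the liquid.

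\begin{proposition}\label{prop:sub}
Two admissible solutions $\Lambda^1,\Lambda^2$ started from $(x_0,g)$ agree near time $0$ in each of the following cases:
\begin{enumerate}[(a)]
\item $|c_s|+|c_l|<1$;
\item $c_s=c_l\in(-1,1)$;
\item $c_s<0=c_l$, or $c_s=0<c_l$.
\end{enumerate}
\end{proposition}

Case (b) relies on the following lemma. Here $\phi$ and $\Phi$ are the standard normal density and distribution function, and $B$ is a one-dimensional Brownian motion.

\begin{lemma}\label{le:G}
The function $G(a):=\E\sup_{s\le1}(B_s+a\sqrt s)$ equals $\phi(a)/\Phi(-a)$, and
\[
a\big(G'(a)+G'(-a)\big)<G(a),\quad a\ge0.
\]
\end{lemma}

\noindent\textbf{Proof.} The bounded solution of the heat equation in $\{y>a\sqrt t\}$ with initial value $0$ and boundary value $1$ is $\Phi(-y/\sqrt t)/\Phi(-a)$. By time reversal, $G(a)=a+\int_a^\infty\Phi(-y)\,\dd y/\Phi(-a)$, which is the formula. By its definition, $G$ is convex with $0\le G'\le1$. With $\mu=G-a$ one has $G'=G\mu$ and $G''=G\,(\mu(2\mu+a)-1)$. Hence $\mu\ge1/(a+\sqrt2)$ for $a\ge0$. Therefore $G-aG'$ is non-increasing on $\RR_+$ and at least $1/(a+\sqrt2)$. As $G(2)=2.373\ldots$, it exceeds $1/2$ on $[0,2]$.

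It remains to bound $aG'(-a)=a^2\phi(a)/\Phi(a)+a\phi(a)^2/\Phi(a)^2$. For $a\le3/4$ it is at most $\frac34G'(0)=\frac3{2\pi}<\frac12$. For $a\ge3/4$ it is below $\frac12$ because $\Phi(a)\ge0.77$, $a^2\phi(a)\le0.294$ and $a\phi(a)^2\le0.069$. Finally, for $a\ge2$,
\[
(a+\sqrt2)\,aG'(-a)\le1.03\,\phi(a)\,a(a+0.06)(a+\sqrt2).
\]
The right-hand side is decreasing on $[2,\infty)$ and is below $0.8$ at $a=2$. \qed

\medskip

\noindent\textbf{Proof of Proposition \ref{prop:sub}.} Write $\lambda^i=\Lambda^i-x_0$, $\delta=\Lambda^1-\Lambda^2$, and $\|\cdot\|_t$ for the uniform norm on $[0,t]$. All $o(\cdot)$ terms refer to $t\downarrow0$. By \eqref{Qw},
\begin{equation}\label{split}
V(x_0)-V(\Lambda^i_t)=c_s\int_0^{x_0}P^i_{0,t}\,\dd\nu+c_l\int_{x_0}^\infty P^i_{0,t}\,\dd\nu+\mathcal E^i_t.
\end{equation}
The remainder comes from $f$ and from a bounded function vanishing continuously at $x_0$. So $\mathcal E^i_t=o(\sqrt t+\|\lambda^i\|_t)$ and, by Lemma \ref{le:saus}, $|\mathcal E^1_t-\mathcal E^2_t|\le o(1)\|\delta\|_t$.

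As in \cite{GNS}, we describe the set $S$ of Lemma \ref{le:saus} along a ray with unit direction $e$. Put $B=-e\cdot W$. On the event $\{W^*_t\le x_0/4\}$ and for $a$ near $x_0$, the equation $|xe+W_s|=a$ has the single positive root
\[
\psi_s(a)=B_s+\sqrt{a^2-|W_s|^2+B_s^2}=a+B_s+O(|W_s|^2),\qquad\psi_s'(a)=1+O(|W_s|^2).
\]
On this event, $xe\in S$ exactly when $x$ lies between $\underline\psi:=\inf_{s\le t}\psi_s(\Lambda_s)$ and $\overline\psi:=\sup_{s\le t}\psi_s(\Lambda_s)$. Using rotation invariance, and Lemma \ref{le:saus} off this event, we obtain from \eqref{split}
\begin{align}
-\lambda^i_t&=c_s\E\sup_{s\le t}(B_s-\lambda^i_s)+c_l\E\sup_{s\le t}(B_s+\lambda^i_s)+o(\sqrt t+\|\lambda^i\|_t),\label{asym}\\
|\delta_t|&\le\E\Big[|c_s|\,|\underline\psi^1-\underline\psi^2|+|c_l|\,|\overline\psi{}^1-\overline\psi{}^2|\,;\,W_t^*\le x_0/4\Big]+o(1)\|\delta\|_t.\label{diff}
\end{align}

\noindent\textbf{(a).} By \eqref{diff}, $|\delta_t|\le(|c_s|+|c_l|+o(1))\|\delta\|_t$, so $\delta=0$ near $0$.

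\smallskip

\noindent\textbf{(b).} By symmetry let $c_s=c_l\in(0,1)$, and put $\ell^i=-\lambda^i$. The suprema in \eqref{asym} are non-negative, so the negative part of $\ell^i$ on $[0,t]$ is $o(\sqrt t+\|\ell^i\|_t)$. Then \eqref{asym} gives $\|\ell^i\|_t\le(c_s+o(1))\|\ell^i\|_t+C\sqrt t$, that is, $\|\ell^i\|_t\le C\sqrt t$. Let $\underline\alpha$ and $\overline\alpha$ be the smallest and the largest limit point of $\ell^i_t/\sqrt t$, $i=1,2$. By \eqref{asym},
\[
\underline\alpha\ge c_s\big(G(\underline\alpha)+G(-\overline\alpha)\big),\qquad\overline\alpha\le c_s\big(G(\overline\alpha)+G(-\underline\alpha)\big).
\]
The function $a/G(a)$ is increasing on $\RR_+$, so $c_s\le a/G(a)$ for $a\ge\underline\alpha$. By Lemma \ref{le:G},
\begin{equation}\label{contr}
c_s\big(G'(a)+G'(-a)\big)<1,\quad a\ge\underline\alpha.
\end{equation}
Since $\overline\alpha-\underline\alpha\le c_s\int_{\underline\alpha}^{\overline\alpha}(G'(a)+G'(-a))\,\dd a$, we conclude that $\underline\alpha=\overline\alpha=:\alpha$.

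Let $m=\sup_{t\le T}|\delta_t|/\sqrt t<\infty$. If $\overline\psi{}^i$ is attained on the completed graph at the time $\theta^i$, then $|\overline\psi{}^1-\overline\psi{}^2|\le(1+C(W_t^*)^2)\,m\sqrt{\theta^1\vee\theta^2}$. After Brownian scaling, $(\psi_{ts}(\Lambda^i_{ts})-x_0)/\sqrt t$ converges to $B_s-\alpha\sqrt s$ uniformly on $[0,1]$. So $\limsup\theta^i/t$ is at most the largest maximizer $\theta$ of the limit, and differentiating the definition of $G$ from the right gives $\E\sqrt\theta=G'(-\alpha)$. The same reasoning applies to $\underline\psi$, with $G'(\alpha)$. By \eqref{diff},
\[
|\delta_t|\le\big(c_s(G'(\alpha)+G'(-\alpha))+o(1)\big)\,m\sqrt t,
\]
and \eqref{contr} forces $m=0$ for small $T$.

\smallskip

\noindent\textbf{(c).} Let $c_s<0=c_l$. The other case is the mirror image, with $\int_x^\infty$ in place of $\int_0^x$ below. Near $(0,x_0)$, \eqref{FK} gives $w\le1/2$ in the solid and $w\ge-1/2$ in the liquid. So the $\Lambda^i$ are continuous on some $[0,T]$. Apply \eqref{MB} to the times $s\le s'$ in $[t-h,t]$ that maximize $V(\Lambda^i_s)-V(\Lambda^i_{s'})$. For these, $I_{s,s'}=[\Lambda^i_{s'},\Lambda^i_s]$, and we get $\Lambda^i_{t-h}\le\Lambda^i_t+C\sqrt h$. By the law of the iterated logarithm, $p^i(t,x):=\PP^x(\tau^i>t)\bone_{\{x<\Lambda^i_t\}}$ tends to $0$ as $x\uparrow\Lambda^i_t$.

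Consider the continuous function $D(t,x)=|c_s|\int_0^x(p^1-p^2)(t,\cdot)\,\dd\nu$, and let $n=\|\mathcal E^1-\mathcal E^2\|_T$. By \eqref{split} and reversibility,
\begin{equation}\label{Dinf}
\big|D(t,\infty)+V(\Lambda^1_t)-V(\Lambda^2_t)\big|\le n.
\end{equation}
We claim that $D\le n$. If not, then for a small $\eta>0$ the function $D-\eta t$ has a maximum larger than $n$ on $[0,T]\times\RR_+$, at a point with $t,x>0$. There are three possibilities.
\begin{itemize}
\item If $x<\Lambda^1_t\wedge\Lambda^2_t$, this contradicts $\partial_tD=\frac12\partial_{xx}D-\frac{d-1}{2x}\partial_xD$.
\item If $\Lambda^2_t\le\Lambda^1_t$ and $x\ge\Lambda^2_t$, then $D(t,x)\le D(t,\infty)\le n$ by \eqref{Dinf}.
\item If $\Lambda^1_t<\Lambda^2_t$ and $x\ge\Lambda^1_t$, then $D(t,x)\le D(t,\Lambda^1_t)<D(t,x')$ for $x'$ slightly below $\Lambda^1_t$, because $p^1(t,\Lambda^1_t-)=0<p^2(t,\Lambda^1_t)$.
\end{itemize}
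This proves the claim, and $|D|\le n$ by symmetry. Now \eqref{Dinf} gives $\|\delta\|_T\le Cn\le o(1)\|\delta\|_T$ as $T\downarrow0$. \qed

\section{Local uniqueness at a critical interface}\label{se:crit}

Suppose now that $c_s\ge1$ or $c_l\le-1$. In the first case we use the coordinate $y=x_0-x$. In the second we use $y=x-x_0$ and reverse the signs of $u,H,w,f,g,Q$. We keep the same letters and write $\ell_t$ for the position of the front. In both cases $\ell_0=0$, $\nu(\dd y)=\kappa(y)\,\dd y$ with $\kappa(y)=(x_0\mp y)^{d-1}$, $H'\ge c$ near $0$, and $\int_0^{\ell_t}\dd\nu=Q_t$. By property (P),
\begin{equation}\label{data}
g(0+)\ge1,\quad\text{and either}\quad g(0-)=g(0+)\quad\text{or}\quad g(y)=O(y^2)\text{ as }y\uparrow0.
\end{equation}
Admissibility says that a forward jump satisfies
\begin{equation}\label{fwd}
\int_{\ell_{t-}}^y\big(w(t-,\cdot)-1\big)\,\dd\nu\ge0,\quad y\in[\ell_{t-},\ell_t],
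\end{equation}
and that a backward jump requires values $w(t-,\cdot)\le-1$ just behind the front. We call $\{y>\ell_t\}$ the \textit{active} phase and $\{y<\ell_t\}$ the \textit{passive} phase. The goal of this section is the next proposition.

\begin{proposition}\label{prop:crit}
Suppose that an admissible solution starts from data satisfying \eqref{data}.
\begin{enumerate}[(a)]
\item There is no $y_0>0$ such that $\int_0^y(g-1)\,\dd\nu\ge0$ for all $y\in[0,y_0]$. In particular, $g(0+)=1$. Moreover, $\ell_t/\sqrt t\to\infty$ as $t\downarrow0$.
\item Any two admissible solutions started from these data agree near time $0$.
\end{enumerate}
\end{proposition}

\subsection{Monotonicity and lower bound on the jump sizes}

The following lemma localizes the argument of \cite[Lemma 4.2]{NS}.

\begin{lemma}\label{le:mono}
There are $r_0,T>0$ such that, on $[0,2T]$, $\ell$ is non-decreasing, $\ell\le r_0/10$, and $w(t,y)\ge0$ for $\ell_t<y\le r_0$.
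\end{lemma}

\noindent\textbf{Proof.} By \eqref{data} and $H'\ge c$, we have $u(0,y)\le H(0)-c|y|$ for $|y|\le2r_0$ if $r_0$ is small. For small $T$ and $t\le2T$, we then have $|\ell_t|\le r_0/10$, and $u(t,y)\le H(0)-cr_0/4$ for $r_0/2\le|y|\le r_0$. Let $m_t=\sup_{s\le t}\ell_s$. Stopping the backward path at $\pm r_0$ gives $u(t,y)\le H(m_t)$ for $|y|\le r_0$. Thus $w(t,y)\ge H(y)-H(m_t)\ge-1/2$ there, which excludes backward jumps. It remains to show that $\ell=m$.

If not, there are $t_1<t_2$ with $\ell_{t_1}=m_{t_1}=:a$ and $\ell<a$ on $(t_1,t_2]$. Let $\Delta_h=a-\inf_{[t_1,t_1+h]}\ell>0$. By \eqref{Qu} and reversibility,
\[
Q_{t_1+h}-Q_{t_1}\ge\int\big(H(a)-u(t_1,\cdot)\big)P_{t_1,t_1+h}\,\dd\nu-C\Delta_h(\Delta_h+\sqrt h).
\]
For small $h$ the integral is non-negative. Indeed, the region $|y|>r_0$ contributes at least $-e^{-(0.8r_0)^2/(2h)}$, the interval $[0.5r_0,0.55r_0]$ at least $e^{-(0.7r_0)^2/(2h)}$, and elsewhere the integrand is non-negative. Hence $\Delta_h\le C\Delta_h(\Delta_h+\sqrt h)$, which is impossible as $h\downarrow0$. \qed

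\medskip

\noindent\textbf{Proof of Proposition \ref{prop:crit}(a).} By reversibility,
\[
E_t:=\int_{\{y>0\}}P_{0,t}\,\dd\nu-\nu([0,\ell_t])=\int_{\{y>\ell_t\}}\PP^y(\tau\le t)\,\nu(\dd y).
\]
Looking at the position of the backward path at time $t-r^2$ we see that, for any $L>0$,
\begin{equation}\label{Elow}
E_t\ge c(L)\,r\quad\text{if}\quad r^2\le t\quad\text{and}\quad\ell_t-\ell_{t-r^2}\le Lr.
\end{equation}
For $y<0$ we have $g(y)\ge-C|y|$ and $P_{0,t}(y)\le\PP(W^*_t\ge|y|)$. So \eqref{Qw} gives
\begin{equation}\label{Eup}
E_t\le\int_{\{y>0\}}(1-g)P_{0,t}\,\dd\nu+Ct.
\end{equation}
Suppose that $y_0$ as in (a) exists. Since $P_{0,t}$ is non-increasing in $y>0$, the part of the integral over $[0,y_0]$ is non-positive, and $E_t\le Ct$ for small $t$. By \eqref{Elow}, there is a constant $C_1$ with $\ell_t-\ell_{t-C_1^2t^2}>C_1t$ for all small $t$. The sequence $t_{j+1}=t_j-C_1^2t_j^2$ has $\sum_jt_j=\infty$, which contradicts $\ell_{t_0}<\infty$.

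So $g(0+)=1$, and \eqref{Eup} gives $E_t=o(\ell_t+\sqrt t)$. Now \eqref{Elow} with $r=\sqrt t$ shows that $\ell_t/\sqrt t\to\infty$. \qed

\medskip

From now on we fix a small $\eps\in(0,1)$ and decrease $T$ so that
\begin{equation}\label{small}
\sqrt t\le\eps\ell_t\quad\text{and}\quad\ell_t\le\eps,\qquad t\le2T.
\end{equation}
The constants $C,c$ below do not depend on $\eps$ or $T$.

\subsection{The regularity radius}

For $t\in(0,T]$, let $\rho(t)$ be the largest $r\le\sqrt t/2$ such that $\ell$ is $(1/r)$-Lipschitz on $(t-r^2,t+r^2)$, and let $\rho(t)=0$ if there is none. The function $\rho^2$ is $1$-Lipschitz. The next lemma says that the front is fast on every scale well above $\rho(t)$. Its final bootstrap is of the kind used in \cite{DNS}.

\begin{lemma}\label{le:reg}
If $0<r\le\sqrt t/2$ and $\ell_t-\ell_{t-r^2}\le Kr$, then $\rho(t)\ge cr$. In particular, $\rho(t)>0$ and $w(t,\ell_t+)=0$ for almost every $t$.
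\end{lemma}

\noindent\textbf{Proof. Step 1.} Let $s\in[t-r^2/2,t+r^2]$ and $\ell_s<y\le\ell_t+r$. The backward path from $(s,y)$ is behind the front at time $t-r^2$ with probability at least $c$. Since $g(0+)=1$ and $\eps$ is small, \eqref{FK} gives $w(s,y)\le1-c/2$. By \eqref{fwd} and \eqref{MB}, after time $t-r^2/2$ and until it reaches $\ell_t+r$, the front has no jumps and satisfies $\ell_{s+h}-\ell_s\le C\sqrt h$. This estimate therefore holds on $(t-r^2/2,t+cr^2]$.

\smallskip

\noindent\textbf{Step 2.} For $s\in[t-r^2/4,t+cr^2]$, let $\omega(z)$ be the supremum of $|w|$ over the active part of $[s-z^2,s]\times[\ell_s-z,\ell_s+z]$. By Step 1, there is a constant $L$ such that, for $z\le cr$, a backward path from this cylinder meets the front before leaving the cylinder of size $Lz$ with probability at least $c$. So $\omega(z)\le(1-c)\omega(Lz)+Cz^2$. Iterating, we find an $\alpha\in(0,1)$ with
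\begin{equation}\label{hold}
|w(s,y)|\le C(|y-\ell_s|/r)^\alpha
\end{equation}
in the active phase. In the passive phase \eqref{hold} holds for every $\alpha\le1$, by \eqref{level} and the monotonicity of $\ell$.

\smallskip

\noindent\textbf{Step 3.} Inserting \eqref{hold} and Step 1 into \eqref{Qw} gives
\begin{equation}\label{hold2}
\ell_{s+h}-\ell_s\le C\sqrt h\,(\sqrt h/r)^\alpha.
\end{equation}
Hence $|w(s-h,\ell_s)|\le C(\sqrt h/r)^{\alpha(1+\alpha)}$ for $h\le cr^2$, once the distance from $t$ to the left end of the time interval is halved. Stop the backward path from $(s,y)$, $y>\ell_s$, at the level $\ell_s$ or after the time $cr^2$. By \eqref{level}, we obtain \eqref{hold} with the exponent $\min(\alpha(1+\alpha),1)$. (If $\alpha(1+\alpha)=1$, we first decrease $\alpha$ slightly.) Finitely many repetitions lead to $\alpha=1$, and then \eqref{hold2} gives $\rho(t)\ge cr$. The hypothesis of the lemma holds for small $r$ at every point of differentiability of $\ell$, which gives the last assertion. \qed

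\subsection{Estimate in the passive phase}

Let $A_t=\int_{\{y<\ell_t\}}w(t,\cdot)\,\dd\nu$ be the heat content of the passive phase. Let $\widehat w\ge|w|$ be given in this phase by \eqref{FK} with $|g|,|f|$ in place of $g,f$, and set $\widehat w=0$ elsewhere. Write $M_t$ for the mass of the corresponding passive particles removed by time $t$, and put
\[
b(t)=\eps\rho(t)/\ell_t^2.
\]

\begin{lemma}\label{le:flux}
If $\rho=\rho(t)>0$, then
\begin{equation}\label{pass}
\widehat w(t,\ell_t-z)\le Cb(t)\,z\,(1+z/\rho)^2,\quad z\ge0.
\end{equation}
The functions $M$ and $A$ are absolutely continuous, with $M'\le Cb$ and $|A'|\le C\eps/\ell$ almost everywhere.
\end{lemma}

\noindent\textbf{Proof.} A surviving backward path in the passive phase ends in $\{y<0\}$. So, by \eqref{small},
\[
\widehat w(s,y)\le Ct+C\PP(W_t^*\ge\ell_t/2)\le C\eps t/\ell_t^2,\qquad s\le t,\;\;y\ge\ell_t/2.
\]
By Lemma \ref{le:reg}, Lemma \ref{le:fast} applies to $\widehat w$ at $(t,\ell_t)$ on the scales $r\in(C\rho,\sqrt t/2]$. It gives $\omega(r)\le C\eps r^2/\ell_t^2$ for $r\in[\rho,\sqrt t/2]$. Together, these bounds prove \eqref{pass} for $\rho\le z\le\ell_t/2$. For $z\ge\ell_t/2$ it holds because $\widehat w$ is bounded and $bz^3/\rho^2\ge1/8$. For $z\le\rho$, stop the backward path on leaving $(\ell_t-\rho,\ell_t)$ or after the time $\rho^2$. This gives $\widehat w(t,\ell_t-z)\le C(\omega(\rho)+\rho^2)z/\rho\le Cbz$.

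At every $t>0$, \eqref{level} gives $\widehat w(t,\ell_t-z)\le Cz/\sqrt t$. A particle at $\ell_t-z$ is removed within the time $h$ with probability at most $\PP(W^*_h\ge z)$. So $M$ is locally Lipschitz on $(0,T]$, and it is monotone and continuous at $0$. Where $\rho(t)>0$, the same computation with \eqref{pass} gives $M_{t+h}-M_t\le Cb(t)h+o(h)$. Finally, $|A'|\le C+M'\le C\eps/\ell$ by \eqref{small}. \qed

\medskip

Now let $\ell^1,\ell^2$ be two admissible solutions, with $T$ chosen for both. Write $\lo=\ell^1\wedge\ell^2$, $\hi=\ell^1\vee\ell^2$ and $N=A^1-A^2$. With $\phi_h$ the centered Gaussian density of variance $h$, define the region between the fronts and its heat potential:
\[
\cB_t=\{(s,y):0<s<t,\;\lo_s<y<\hi_s\},\qquad U(t,a)=\iint_{\cB_t}\phi_{t-s}(y-a)\,\dd y\,\dd s.
\]

\begin{lemma}\label{le:N}
For $t\in(0,T]$,
\[
|N_t|\le C|\cB_t|+C\eps\iint_{\cB_t\cap\{y\le2\lo_t\}}\frac{\dd y\,\dd s}{y^2}+\frac{C\eps}{\lo_t}\sup_{|a|\le2\lo_t}U(t,a).
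\]
\end{lemma}

\noindent\textbf{Proof.} The particles released in $\cB_t$ contribute at most $C|\cB_t|$ to $|N_t|$. Any other particle contributes only if it is released behind both fronts and meets exactly one of them by time $t$. By symmetry, it suffices to bound the mass $\mathcal N$ of the particles counted in $M^1_t$ that stay behind $\hi$ up to time $t$. Below, $\rho,b,\widehat w$ refer to $\ell^1$, and $\delta=\hi-\ell^1$.

\smallskip

\noindent\textbf{Step 1.} Fix $s_0$, a number $0<r\le\rho(s_0)$ and $t_1\in(s_0,s_0+r^2)$ with $t_1\le t$, and put $b=b(s_0)$. We claim that the mass of the passive particles which first meet $\ell^1$ during $(s_0,t_1]$ and stay behind $\hi$ up to $t_1$ is at most
\begin{equation}\label{unit}
Cb\bigg(r\,(\delta_{t_1}\wedge r)+\int_{s_0}^{t_1}\frac{\delta_s\wedge r}{\sqrt{t_1-s}}\,\dd s\bigg).
\end{equation}
By Lemma \ref{le:flux} this mass is at most $Cbr^2$, so we may assume $\delta_{t_1}\le r$. It is also at most $\int(\widetilde w-\widehat w)(t_1,\cdot)\,\dd\nu$, where $\widetilde w$ is given by \eqref{FK} behind the front $\hi$, with data $\widehat w(s_0,\cdot)$ at time $s_0$ and source $|f|$.

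Note that $|f|\le Cb/r$ by \eqref{small}. Ignoring the removal of particles and using \eqref{pass}, we get $\widetilde w(s,y)\le Cbr$ for $s\le t_1$ and $y\ge\ell^1_{s_0}-r$. For fixed $s$, the function $Cb\,z(1-z/(4r))$ of $z=\hi_s-y\in[0,r]$ is a stationary supersolution. It dominates $\widetilde w$ on the parabolic boundary of this strip during $[s_0,s]$, because $\hi$ is non-decreasing. Therefore,
\begin{equation}\label{wt}
\widetilde w(s,y)\le Cb\,\big((\hi_s-y)\wedge r\big),\quad\ell^1_s\le y\le\hi_s.
\end{equation}
This bounds the integral over $\{y>\ell^1_{t_1}\}$ by the first term in \eqref{unit}.

For $y<\ell^1_{t_1}$, the difference $(\widetilde w-\widehat w)(t_1,y)$ is the expected value of $\widetilde w$ at the point where the backward path meets $\ell^1$, on the event that this happens after $s_0$. Since $\ell^1$ is $(1/r)$-Lipschitz on $[s_0,t_1]$, a particle at distance $z$ behind it at time $s'$ survives up to $t_1$ with probability at most $Cz/\sqrt{t_1-s'}$. By reversibility, the $\nu$-mass of the backward paths that first meet $\ell^1$ at a time in $[s'-h,s']$ is then at most
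\[
\frac C{\sqrt{t_1-s'}}\int_{\{y<\ell^1_{s'}\}}(\ell^1_{s'}-y)\,\PP\big(W^*_h\ge\ell^1_{s'}-y-\sqrt h\big)\,\nu(\dd y)\le\frac{Ch}{\sqrt{t_1-s'}}.
\]
With \eqref{wt} at $y=\ell^1_s$, this gives the second term in \eqref{unit}.

\smallskip

\noindent\textbf{Step 2.} Let $r(s)=\rho(s)\wedge\sqrt{t-s}$. The function $r^2$ is $1$-Lipschitz, and $\dd M^1$ does not charge $\{r=0\}$. Partition each component of $\{r>0\}$ by a two-sided sequence with $s_{j+1}=s_j+r(s_j)^2/4$. Then $s_{j+2}-s_j\le\frac9{16}r(s_j)^2$, and on $[s_j,s_{j+2}]$ the functions $r,\rho,\ell^1,b$ are comparable to their values at $s_j$. Apply \eqref{unit} with $s_0=s_j$ and $r=r(s_j)$, average over $t_1\in[s_{j+1},s_{j+2}]$, and sum over all the intervals. The result is
\[
\mathcal N\le C\int_{\{r>0\}}\frac{b(s)}{r(s)}\,\big(\delta_s\wedge r(s)\big)\,\dd s.
\]
Only times with $\delta_s>0$ matter, and for them $\ell^1_s=\lo_s$. The segment of length $\delta_s\wedge r(s)$ to the right of $\ell^1_s$ lies between the fronts, and $y\le2\lo_s$ on it. If $r(s)=\rho(s)$, then $b/r\le4\eps/y^2$ on this segment. Otherwise, $r(s)=\sqrt{t-s}<\rho(s)$. Then $0\le\ell^1_t-\ell^1_s\le\sqrt{t-s}$, so that $\lo_t\le\ell^1_t\le2\ell^1_s\le2\lo_t$. In this case $b/r\le C\eps\,\phi_{t-s}(y-\ell^1_t)/\lo_t$ on the segment. The lemma follows. \qed

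\subsection{Estimate in the active phase}

Let $\cL^*=\frac\kappa2\,\partial_y(\kappa^{-1}\partial_y)$, which is symmetric with respect to $\dd y/\kappa$. On $\{y>0\}$ its drift $-\kappa'/(2\kappa)$ is at least $-\beta$, where $\beta:=(d-1)/(2x_0)$. So, for fixed $t\le T$ and $a\in\RR$, the function
\[
\Psi(s,y):=\Phi\bigg(\frac{a-y+\beta(t-s)}{\sqrt{t-s}}\bigg)\quad\text{satisfies}\quad\partial_y\Psi\le0,\qquad\partial_s\Psi+\cL^*\Psi\le0.
\]
Ordered one-phase solutions are compared in \cite{BH} by testing against backward caloric functions, provided the slower one does not jump. We instead test the positive part of the difference of two spatial primitives. This requires neither an ordering nor continuity.

\begin{lemma}\label{le:kato}
If $n>\sup_{s<t}|N_s|$, then
\[
\iint_{\cB_t}|\partial_y\Psi|\,\dd y\,\dd s\le Cn\bigg(t+\int_0^\infty\Psi(0,y)\,\dd y\bigg)+C\eps\iint_{\cB_t}\frac\Psi y\,\dd y\,\dd s.
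\]
\end{lemma}

\noindent\textbf{Proof. Step 1.} For one solution $\ell$, let $Y(s,y)=\int_{\ell_s}^y(w(s,\cdot)-1)\,\dd\nu$ in the active phase and $Y=0$ elsewhere. By the growth condition, in the active phase,
\[
Y(s,y)=\int g\,\dd\nu-A_s-\nu([0,y])-\int_{\{y'>y\}}w(s,y')\,\nu(\dd y').
\]
Hence $\partial_sY-\cL^*Y=F:=-A'_s-\int_{\{y'>y\}}f\,\dd\nu$ there. We claim that, as distributions across the front,
\begin{equation}\label{Yineq}
\partial_sY-\cL^*Y\le\frac\kappa2\,\delta_{\ell_s}+F\bone_{\{y>\ell_s\}},
\end{equation}
where $\delta_{\ell_s}$ now denotes a Dirac mass.

Choose smooth non-decreasing $\ell^\eta$ with $\ell_{s+\eta}\le\ell^\eta_s\le\ell_{s+2\eta}$, and let $\chi(s,y)=\chi_0((y-\ell_s^\eta)/\eta)$, where $\chi_0$ increases smoothly from $0$ to $1$ on $[1,2]$. Then $\chi$ is supported in the active phase and $\partial_s\chi\le0$. Also, $\partial_y\chi(s,\cdot)$ is a probability density which concentrates at $\ell_s+$ as $\eta\downarrow0$. Multiply the equation by $\xi\chi/\kappa$, for a test function $\xi\ge0$, and integrate by parts:
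\[
-\iint\big(Y(\partial_s\xi+\cL^*\xi)+F\xi\big)\frac\chi\kappa=\iint\frac{Y\xi}\kappa\,\partial_s\chi+\frac12\iint\Big(\frac{Y\partial_y\xi}\kappa+(1-w)\xi\Big)\partial_y\chi.
\]
The last term tends to $\frac12\int\xi(s,\ell_s)\,\dd s$ by Lemma \ref{le:reg}. The measures $-\partial_s\chi$ have bounded mass and concentrate on $\Gamma$. So it suffices to check that $\liminf Y\ge0$ along any active points tending to some $(s,y)\in\Gamma$. Along points at times $\ge s$, $Y\to0$. Along points at earlier times, $Y\to\int_{\ell_{s-}}^y(w(s-,\cdot)-1)\,\dd\nu$, which is non-negative by \eqref{fwd}. This proves \eqref{Yineq}.

\smallskip

\noindent\textbf{Step 2.} Let $\varphi$ be a smooth cutoff, equal to $1$ for $y\le r_0/2$ and to $0$ for $y\ge r_0$. On the active phase of $\ell^1$ only, consider
\[
Z=Y^2-Y^1-N_s+n\varphi(y).
\]
For $y>\hi_s$ we have $Z=\int_{\{y'>y\}}(w^1-w^2)\,\dd\nu+n\varphi$. Note that $F^2-F^1=N'$, and that $|F^2|\le C\eps/\ell^2_s$ by Lemma \ref{le:flux}. So Step 1 gives, on $\{y>\ell^1_s\}$,
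\begin{equation}\label{Zineq}
\partial_sZ-\cL^*Z\le\frac\kappa2\,\delta_{\ell^2_s}+\frac{C\eps}y\bone_{\{y<\ell^2_s\}}+Cn\bone_{\{y\le r_0\}}.
\end{equation}
Let $\Theta$ be smooth and convex, with $\Theta=0$ on $(-\infty,0]$ and $\Theta'=1$ on $[(n-\sup_{s<t}|N_s|)/2,\infty)$. The right-hand side of \eqref{Zineq} is non-negative, $0\le\Theta'\le1$, and $Z$ is locally Lipschitz in $y$. Hence mollification shows that \eqref{Zineq} also holds for $\Theta(Z)$.

We test this inequality with $\Psi\chi/\kappa$, where $\chi$ is the cutoff for $\ell^1$. No term arises at the far end of the active phase: at infinity $\Psi$ has Gaussian decay, and at the center of the ball $Z=O(x^d)$, $\partial_yZ/\kappa$ is bounded and $\Theta'(0)=0$. The terms containing $\partial_s\Psi+\cL^*\Psi$, $\partial_s\chi$ or $\partial_y\Psi\,\partial_y\chi$ have a favorable sign, as does the term at the final time. Since $Z=n\varphi$ at time $0$, we are left with
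\begin{align*}
\frac12\iint\Theta'(Z)\frac{\partial_yZ}\kappa\,\Psi\,\partial_y\chi\le{}&\frac12\int_0^t\Psi(s,\ell^2_s)\bone_{\{\ell^1_s<\ell^2_s\}}\,\dd s\\
&+Cn\bigg(t+\int_0^\infty\Psi(0,y)\,\dd y\bigg)+C\eps\iint_{\cB_t}\frac\Psi y.
\end{align*}
Let $\eta\downarrow0$, recalling that $w^1(s,\ell^1_s+)=0$ for almost every $s$. If $\ell^1_s<\ell^2_s$, then just ahead of $\ell^1_s$ we have $Z\to n-N_s$, so $\Theta'(Z)=1$, and $\partial_yZ/\kappa=1-w^1\to1$. If $\ell^1_s\ge\ell^2_s$, then $\partial_yZ/\kappa=w^2-w^1\ge-w^1\to0$ by Lemma \ref{le:mono}. So the lower limit of the left-hand side is at least $\frac12\int_0^t\Psi(s,\ell^1_s)\bone_{\{\ell^1_s<\ell^2_s\}}\,\dd s$. This proves the estimate for the part of $\cB_t$ where $\ell^1<\ell^2$. For the other part we exchange the two solutions. \qed

\subsection{Closing the estimates}

\mbox{}\smallskip

\noindent\textbf{Proof of Proposition \ref{prop:crit}(b).} For $0<z\le\hi_T$, let $T_z=\sup\{t\le T:\lo_t\le z\}$. By \eqref{small}, $T_z\le z^2$. Since $U(t,a)\le t$, the number
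\[
m:=\sup\big\{U(t,a)/z^2:\;0<z\le\hi_T,\;t\le T_z,\;|a|\le2z\big\}
\]
is finite. The set $\cB_T\cap\{y\le z\}$ lies in $\{s\le T_z\}$. Integrating $U(T_z,a)$ over $|a|\le2z$ we therefore get
\begin{equation}\label{area}
|\cB_T\cap\{y\le z\}|\le Cmz^3,
\end{equation}
first for $z\le\hi_T$ and then for all $z>0$.

We insert this into Lemma \ref{le:N}. For the first term, $\hi\le\eps$ gives
\[
|\cB_t|\le\frac\eps{\lo_t}\int_0^t(\hi_s-\lo_s)\wedge\lo_t\,\dd s\le\frac\eps{\lo_t}\,|\cB_T\cap\{y\le2\lo_t\}|\le C\eps m\lo_t^{\,2}.
\]
The second term is at most $C\eps m\lo_t$, by \eqref{area} and a dyadic decomposition in $y$. So is the third, by the definition of $m$. Thus $|N_t|\le C\eps m\lo_t$ on $(0,T]$.

Now let $t\le T_z$ and $|a|\le2z$. Then $\sup_{s<t}|N_s|\le C\eps mz$ and $\Psi(s,y)\le Ce^{-y/z}$, while $|\partial_y\Psi|\ge c\,\phi_{t-s}(y-a)$ on $\cB_t$. Lemma \ref{le:kato}, \eqref{area} and another dyadic decomposition yield
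\[
U(t,a)\le C\eps mz^2+C\eps\iint_{\cB_T}\frac{e^{-y/z}}y\,\dd y\,\dd s\le C\eps mz^2.
\]
Hence $m\le C\eps m$, and $m=0$ if $\eps$ was chosen small enough. Then $|\cB_T|=0$, and $\ell^1=\ell^2$ on $[0,T)$ by right-continuity. \qed

\section{Proofs of the main results}\label{se:end}

\noindent\textbf{Proof of Theorem \ref{thm}. Step 1: every admissible solution is physical.} Suppose that $J^-_t>(\Lambda_{t-}-\Lambda_t)^+$. By Lemma \ref{le:lim}, the limit of $w(t-,\cdot)$ at $\Lambda_{t-}$ from the solid is at least $1$, and so the limit from the liquid is non-negative. Hence $J^+_t=0$ and $0<\Lambda_t\le\Lambda_{t-}$. By \eqref{growth} and \eqref{MB}, $\int_{\Lambda_t}^{\Lambda_{t-}}(w(t-,\cdot)-1)\,\dd\nu=0$. The definition of $J^-_t$ then gives $\int_{\Lambda_t-y}^{\Lambda_t}(w(t,\cdot)-1)\,\dd\nu\ge0$ for all small $y>0$. This contradicts Proposition \ref{prop:crit}(a). The argument for $J^+_t$ is symmetric.

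\smallskip

\noindent\textbf{Step 2: existence and uniqueness.} Proposition \ref{prop:ex} gives an admissible solution. Suppose that two admissible solutions differ, and let $t_0$ be the infimum of the times at which they do. They have the same $\Lambda_{t_0-}$, which must be positive, and the same $u(t_0-,\cdot)$. By Step 1 they have the same $\Lambda_{t_0}$, which must also be positive, and so the same $g=w(t_0,\cdot)$. By Proposition \ref{prop:crit}(a), $c_s\le1$ and $c_l\ge-1$. If $c_s=1$ or $c_l=-1$, Proposition \ref{prop:crit}(b) applies. Otherwise, Lemma \ref{le:lim} says that $c_s=c_l$ or $c_sc_l=0$, and we are in one of the cases of Proposition \ref{prop:sub}. So the solutions agree on a right neighborhood of $t_0$, a contradiction.

\smallskip

\noindent\textbf{Step 3: continuous dependence.} By Step 2 and Proposition \ref{prop:ex}, the relaxation scheme for the $n$-th data converges to the $n$-th solution as $\eps\downarrow0$. Choose $\eps_n\to0$ for which their M1 distance is at most $1/n$. Proposition \ref{prop:ex} then shows that the solutions are relatively compact, and that each limit point is an admissible solution for the limiting data. By Step 2 it equals $\Lambda$. \qed

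\medskip

\noindent\textbf{Proof of Proposition \ref{nonuniq}.} Let $x_0=\Lambda_{0-}$ and $a\in(\pi/4,1)$, and take $u(0-,x)=H(x)+a\operatorname{sgn}(x-x_0)$ near $x_0$. As $G'(0)=2/\pi$, there is an $\alpha>0$ with $a(G(\alpha)-G(-\alpha))>\alpha$. For small $\eta>0$, Theorem \ref{thm} gives a solution $x_0+\lambda$ with this temperature and the initial radius $x_0+\eta$. While $t$ and $\|\lambda\|_t$ are small, $|w|<1$ near $x_0$, so $\lambda$ is continuous. The computation leading to \eqref{asym} now gives, uniformly in $\eta$,
\[
\lambda_t=\eta+a\,\E\Big[\big|\sup_{s\le t}(\lambda_s+B_s)\big|-\big|\inf_{s\le t}(\lambda_s+B_s)\big|\Big]+O(t+\|\lambda\|_t^2).
\]
Since $a<1$, continuity yields $\|\lambda\|_t\le C(\eta+\sqrt t)$ on an interval $[0,T]$ independent of $\eta$. At a first time $t\le T$ with $\lambda_t=\alpha\sqrt t$ we would have
\[
\alpha\sqrt t\ge(1-a)\eta+a\big(G(\alpha)-G(-\alpha)\big)\sqrt t-C(t+\eta^2),
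\]
which is false for small $T$ and $\eta$. So $\lambda_t\ge\alpha\sqrt t$ on $[0,T]$.

Letting $\eta\downarrow0$ as in Step 3 above, we obtain an admissible solution with initial radius $x_0$ and $\Lambda_t\ge x_0+\alpha\sqrt t$ on $[0,T)$. Starting from $x_0-\eta$ gives one with $\Lambda_t\le x_0-\alpha\sqrt t$. Both are physical: $J^\pm_0=0$, and for $t>0$ Step 1 does not use the continuity of the data. \qed

\begin{thebibliography}{HPRRS}
\bibitem[Luc]{Luc} S.~Luckhaus, \emph{Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature}, European J. Appl. Math. \textbf{1} (1990), 101--111.
\end{thebibliography}

\end{document}
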